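\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\setenumerate[0]{label=(\alph*)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Linking and the classification of line fibrations of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all continuous fibrations of $\R^3$ by oriented lines. Unless the fibers lie in a family of parallel planes, any two nonparallel fibers link with the same sign. Such a fibration is then encoded by a $1$-Lipschitz map of $S^2$, in the way that Gluck and Warner encoded great circle fibrations. We determine exactly which subsets of $S^2$ occur as the set of directions, which sets occur as families of parallel fibers, and at which directions a fibration is continuous at infinity. This removes the compactness hypotheses from Harrison's structure theorem and decides his two conjectures: the assertion about antipodal pairs is true, and the other assertions are false. We also answer a question of Fathi by characterizing the finite configurations of lines which extend to fibrations.
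\end{abstract}

\section{Introduction and statement of results}

A \emph{line fibration} of $\R^3$ is a continuous map $V:\R^3\to S^2$ which is constant along each line $p+\R V(p)$. These oriented lines are its \emph{fibers}. We write $U=V(\R^3)$ for the set of directions and $C$ for the closure of $U$. The \emph{base space} of $u\in U$ is $S_u=u^\perp\cap V^{-1}(u)$. Two oriented lines are called parallel if their directions are equal or opposite.

\begin{example}\label{ex:first}
Let $J$ denote rotation of $\R^2$ by a right angle.
\begin{enumerate}
\item Every continuous $g:\R\to\R$ gives a fibration $V(x,y,z)=(\cos g(z),\sin g(z),0)$. Up to rotation, these are the fibrations for which $U$ lies in a great circle. They are called \emph{$1$-parameter}.
\item The lines $(p,0)+\R(Jp,1)$, $p\in\R^2$, form the central projection of a Hopf fibration. This fibration is \emph{skew}: no two of its fibers are parallel.
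\item If $f$ is smooth and convex with $f(p)=|p|$ outside a compact set, the lines $(p,0)+\R(J\nabla f(p),1)$ form a fibration which is neither skew nor $1$-parameter (see Example \ref{ex:gradient}).
\end{enumerate}
\end{example}

Gluck and Warner \cite{GW} identified the great circle fibrations of $S^3$ with the graphs of distance-decreasing maps of $S^2$. In $\R^3$, Salvai \cite{Salvai} classified the smooth nondegenerate fibrations, and Harrison \cite{H16} the continuous skew ones; see \cite{H22} for higher dimensions. In a skew fibration $U$ is convex, and each $u\in U$ has \emph{continuity at infinity}: if $|p_k|\to\infty$ and $p_k/|p_k|\to\pm u$, then $V(p_k)\to u$.

The closest work to ours is Harrison's study \cite{H21} of nonskew fibrations. Its main theorem has four parts.
\begin{itemize}
\item Outside the $1$-parameter case, all base spaces are convex.
\item If $S_u$ is compact, then $u$ has continuity at infinity and $-u\notin U$.
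\item If all base spaces are compact, then $U$ is convex.
\item If no base space is compact, then the fibration is $1$-parameter.
\end{itemize}
For fibrations with both compact and noncompact base spaces, Harrison proposed two conjectures. His Conjecture 1 says that the directions with noncompact base space lie on a great circle. His Conjecture 2 says that, for a fibration which is not $1$-parameter, (i) $U$ contains at most one antipodal pair $\pm a$, and when it contains one, (ii) all other base spaces are compact and (iii) $U-\{\pm a\}$ is convex. Later work has established rigidity for fibrations which descend to other flat manifolds \cite{Becker} and for fibrations by lightlike lines \cite{ABMZ}. To our knowledge the general case has remained open.

We treat all fibrations at once by keeping track of a single sign.

\begin{definition}
For oriented lines $\ell,\ell'$ through $p,p'$ with directions $u,u'$, put
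\[
\lambda(\ell,\ell')=\det(p-p',\,u,\,u').
\]
This is symmetric, does not depend on the choice of $p$ and $p'$, and vanishes exactly when the lines are coplanar. Its sign is the sign with which the lines \emph{link}. A fibration is \emph{positive} if $\lambda\ge0$ on all pairs of fibers, or equivalently $\lambda>0$ on all nonparallel pairs. The mirror image of a positive fibration is \emph{negative}.
\end{definition}

A subset of $S^2$ is \emph{convex} if it is the intersection of $S^2$ with a convex cone. The \emph{polar} of $X\subset\R^3$ is $X^\circ=\{n\in\R^3 : n\cdot u\le0\text{ for all }u\in X\}$. Our main result has no compactness hypothesis.

\begin{thm}\label{thm:main}
A line fibration which is not $1$-parameter is positive or negative. Suppose, after a reflection, that it is positive. Then the following hold.
\begin{enumerate}
\item The set $C$ is convex, has nonempty interior, and lies in a closed hemisphere. Moreover $\Int C\subset U$.
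\item The set $U$ contains at most one antipodal pair.
\item Each $S_u$ is closed and convex, with recession cone $\{d\in u^\perp: u\times d\in C^\circ\}$. In particular $S_u$ contains no line, and $S_u$ is compact if and only if $u\in\Int C$.
\item If $|p_k|\to\infty$, $p_k/|p_k|\to e$ and $V(p_k)\to v$, then $v\times e\in C^\circ$. A direction $u\in U$ has continuity at infinity if and only if it lies on no nondegenerate great circle arc contained in $\partial C$.
\end{enumerate}
\end{thm}

Thus the noncompact base spaces sit over the boundary points of a convex set, and their recession cones are the normal cones of that set, turned by a right angle. All four parts of Harrison's theorem follow. Item (c) is sharp: every nonempty closed convex planar set containing no line is a base space of a smooth fibration (Example \ref{ex:gradient}). We can also say exactly which sets of directions occur, which answers a question raised in the introduction of \cite{H21}.

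\begin{thm}\label{thm:image}
A set $U\subset S^2$ is the image of a line fibration which is not $1$-parameter if and only if
\begin{enumerate}
\item $U$ is a countable union of compact sets;
\item its closure $C$ is convex, and $\emptyset\ne\Int C\subset U$; and
\item $U$ is contained in the union of an open hemisphere with either an antipodal pair or a half-open semicircle of its boundary.
\end{enumerate}
\end{thm}

When $C$ is smaller than a hemisphere, item (c) is automatic, and $U\cap\partial C$ may be an arbitrary $F_\sigma$ subset of $\partial C$.

\begin{cor}\label{cor:conj}
Part (i) of Harrison's Conjecture 2 is true. Conjecture 1 and part (ii) of Conjecture 2 are false, even for $C^\infty$ fibrations. Part (iii) of Conjecture 2 is false.
\end{cor}

Our second goal is to parametrize the fibrations themselves. Call $F:S^2\to S^2$ \emph{short} if it is $1$-Lipschitz. If $F(\sigma)\neq\sigma$, let $L_F(\sigma)$ be the oriented line
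\[
t\mapsto \frac{2\,F(\sigma)\times\sigma}{|\sigma-F(\sigma)|^2}+t\,\big(\sigma-F(\sigma)\big).
\]

\begin{thm}\label{thm:class}
Consider the short maps $F:S^2\to S^2$ which are not isometries and which satisfy
\begin{equation}\label{eq:strict}
|F(\sigma)-F(\sigma')|<|\sigma-\sigma'|\quad\text{if $\sigma-F(\sigma)$ and $\sigma'-F(\sigma')$ are linearly independent.}
\end{equation}
Assigning to $F$ the family of lines $L_F(\sigma)$ is a bijection from these maps to the positive fibrations. The fixed set of $F$ is $U^\circ\cap S^2$.
\end{thm}

Together with their mirror images and Example \ref{ex:first}(a), these are all line fibrations of $\R^3$. The theorem also gives a precise sense in which nonskew fibrations resemble skew ones.

\begin{cor}\label{cor:limit}
A line fibration is a locally uniform limit of skew fibrations if and only if it is positive or negative. In particular, every fibration which is not $1$-parameter is such a limit.
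\end{cor}

Fathi asked (see the conclusion of \cite{H21}) which finite configurations of lines can be completed to a fibration.

\begin{thm}\label{thm:finite}
Finitely many disjoint oriented lines are fibers of a common line fibration if and only if at least one of the following holds:
\begin{enumerate}
\item the lines lie in translates of one plane, and lines in the same translate have the same direction;
\item all nonparallel pairs link with the same sign.
\end{enumerate}
\end{thm}

For comparison, configurations of positively linked lines in $\R\mathrm P^3$ were known to be rigidly \emph{isotopic} to Hopf configurations \cite[Proposition 2.1]{MO}. In Theorem \ref{thm:finite} the lines are not moved.

Several ingredients are borrowed. Projection along a fiber, and sign changes of the determinant $\lambda$, are both used in \cite{H21}. The passage from lines to $S^2\times S^2$ is that of \cite{GW}. In Pl\"ucker coordinates a positive fibration is a monotone relation, and then this passage is Minty's change of variables \cite{Minty62}, while Theorem \ref{thm:main}(a) is modeled on his theorem on domains of maximal monotone operators \cite{Minty61}. The analogue of Theorem \ref{thm:image} for such operators is discussed in \cite{MMW}. Apart from standard convexity and topology, the only result we use without proof is Kirszbraun's theorem \cite{Kirszbraun}: a $1$-Lipschitz map from a subset of $\R^3$ to $\R^3$ has a $1$-Lipschitz extension to $\R^3$.

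Section \ref{sec:structure} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:sphere} treats Theorem \ref{thm:class}, Corollary \ref{cor:limit} and Theorem \ref{thm:finite}. In Section \ref{sec:examples} we construct examples and prove Theorem \ref{thm:image} and Corollary \ref{cor:conj}.

\section{Structural features of line fibrations}\label{sec:structure}

\subsection{The sign of a fibration}

We write $\ell_p$ for the fiber through $p$.

\begin{lem}[Sign Lemma]\label{lem:sign}
A fibration which is not $1$-parameter is positive or negative.
\end{lem}

\begin{proof}
Fix a fiber $\ell$ with direction $u$, and let $\pi$ be the orthogonal projection to $u^\perp$. The set $\{p:V(p)\ne\pm u\}$ has the form $\pi^{-1}(O)$ for a nonempty open set $O\subset u^\perp$. Each fiber not parallel to $\ell$ projects to a line contained in $O$, and these lines cover $O$.

Suppose that $O$ is disconnected. Projected lines in different components are disjoint, hence parallel. Two projected lines in the same component are both parallel to one in another component. So all projected lines are parallel to one vector $m$, and $U$ lies in the plane spanned by $u$ and $m$. This contradicts the hypothesis.

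Hence $\pi^{-1}(O)$ is connected. The continuous function $p\mapsto\lambda(\ell,\ell_p)$ has no zero there, because disjoint nonparallel lines are not coplanar. So it has a constant sign $\epsilon(\ell)$. By symmetry of $\lambda$, we have $\epsilon(\ell)=\epsilon(\ell')$ when $\ell$ and $\ell'$ are not parallel. If they are parallel, compare both with a third fiber which is not.
\end{proof}

We now use Pl\"ucker coordinates. The oriented line through $p$ with direction $u$ is represented by the positive multiples of $(u,w)$, where $w=u\times p$. These vectors lie in the cone
\[
\mathcal Q=\{(u,w)\in\R^3\times\R^3:u\cdot w=0\}.
\]
Every element of $\mathcal Q$ with $u\ne0$ represents a line, and we call such elements \emph{lines}. The function $\lambda$ is the restriction of the symmetric bilinear form
\[
\lambda\big((u,w),(u',w')\big)=-u\cdot w'-u'\cdot w .
\]
A subset of $\mathcal Q$ is \emph{positive} if $\lambda\ge0$ on all pairs of its elements. For a positive fibration $V$, define
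\[
\Gamma_V=\{t\,(V(p),V(p)\times p):t\geq0,\ p\in\R^3\}\ \cup\ \{(0,n):n\in U^\circ\}.
\]

\begin{lem}\label{lem:max}
The cone $\Gamma_V$ is a maximal positive subset of $\mathcal Q$. If $V$ is not constant, then every oriented line $L$ with $\lambda(L,\ell_p)\ge0$ for all $p$ is a fiber.
\end{lem}

\begin{proof}
We have $\lambda((0,n),(u,w))=-n\cdot u$ and $\lambda((0,n),(0,n'))=0$. So $\Gamma_V$ is positive, and no further vector $(0,n)$ can be added to it.

Let $L$ pass through $p$ with direction $v$, and suppose that it pairs nonnegatively with all fibers. For $d\in\R^3$ and $t>0$,
\[
0\le\lambda(L,\ell_{p-td})=t\det(d,v,V(p-td)).
\]
Divide by $t$ and let $t\to0$. Since $d$ is arbitrary, $V(p)=\pm v$. If $V(p)=v$, then $L$ is a fiber. Otherwise $L$ is $\ell_p$ reversed, so $\lambda(\ell_p,\cdot)$ vanishes on all fibers. Then all fibers are parallel and $V\equiv-v$. In this case $(0,v)\in\Gamma_V$ pairs negatively with $L$.
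\end{proof}

\begin{lem}\label{lem:hemi}
Consider a family of oriented lines, not all parallel, with $\lambda>0$ on nonparallel pairs. Let $U$ be its set of directions.
\begin{enumerate}
\item If $\pm a\in U$, there is a vector $e\perp a$ with $e\cdot u>0$ for all $u\in U-\{\pm a\}$.
\item If $U$ contains no antipodal pair, then $0$ is not in the convex hull of $U$.
\end{enumerate}
In either case, $U$ satisfies item (c) of Theorem \ref{thm:image}.
\end{lem}

\begin{proof}
For (a), let $(a,w_+)$ and $(-a,w_-)$ be lines of the family, and put $e=-w_+-w_-$. The sum of their pairings with a line $(u,w)$ equals $e\cdot u$.

For (b), suppose that $\xi_i=(u_i,w_i)$ are lines of the family with $\sum c_iu_i=0$ and $c_i>0$. Then $\xi=\sum c_i\xi_i$ has first component zero, so
\[
0=\lambda(\xi,\xi)=\sum_{i,j} c_ic_j\lambda(\xi_i,\xi_j).
\]
All the $u_i$ are therefore parallel, and two of them must be opposite.

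The last claim is immediate in case (a). In case (b), separation places $U$ in a closed hemisphere. Separation within the equatorial plane places the equatorial points of $U$ in a closed semicircle, and $U$ omits one of its endpoints.
\end{proof}

\subsection{Directions and base spaces}

For the rest of this section $V$ is positive and not $1$-parameter.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)--(c)]
Item (b) follows from Lemma \ref{lem:hemi}(a). Let $K$ be the convex cone generated by $U$. It has nonempty interior because $U$ spans $\R^3$, and it lies in a closed half-space by Lemma \ref{lem:hemi}. To prove (a), it is enough to show that each unit vector $u\in\Int K$ belongs to $U$, since then $C=\overline K\cap S^2$ and $\Int C=\Int K\cap S^2$.

By Lemma \ref{lem:max}, we need a vector $w\in u^\perp$ such that
\begin{equation}\label{eq:system}
u'\cdot w\le-u\cdot w'\quad\text{for every fiber }(u',w').
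\end{equation}
Take finitely many fibers $\xi_i=(u_i,w_i)$. By Farkas' lemma, their inequalities have a common solution in $u^\perp$ provided that $u\cdot W\le0$ for every nonnegative combination $\xi=\sum c_i\xi_i$ of the form $(cu,W)$. There are three cases.
\begin{itemize}
\item If $c>0$, use $0\le\lambda(\xi,\xi)=-2c\,u\cdot W$.
\item If $c=0$, pairing $\xi$ with all fibers gives $W\in U^\circ$, and so $u\cdot W\le0$.
\item If $c<0$, then $-u\in K$. As $u\in\Int K$, this gives $K=\R^3$, which is impossible.
\end{itemize}
So every finite subsystem of \eqref{eq:system} is solvable. Now $u$ is interior to the cone generated by finitely many directions $u_i\in U$. The solution set of the corresponding subsystem is compact, since the only $w\perp u$ with all $u_i\cdot w\le0$ is $w=0$. By the finite intersection property, \eqref{eq:system} is solvable. This proves (a).

By Lemma \ref{lem:max} again,
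\[
S_u=\{p\in u^\perp:\det(p-q,u,V(q))\ge0\text{ for all }q\in\R^3\}.
\]
This set is closed and convex. Its recession cone consists of those $d\in u^\perp$ with $\det(d,u,u')\ge0$ for all $u'\in U$, that is, with $u\times d\in C^\circ$. The cone $C^\circ\cap u^\perp$ contains no line, because $C$ has interior points. It is zero exactly when $u\in\Int C$. This proves (c).
\end{proof}

\subsection{Behavior at infinity}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Divide the inequality $\det(p_k-q,V(p_k),V(q))\ge0$ by $|p_k|$ and pass to the limit. We obtain
\begin{equation}\label{eq:infty}
\det(e,v,u')\ge0\quad\text{for all }u'\in C,
\end{equation}
which says that $v\times e\in C^\circ$.

Suppose that $u\in U$ lies on no arc of $\partial C$, and take $e=\pm u$. We must show that $v=u$. If $v\neq\pm u$, then $n=v\times e$ is a nonzero element of $C^\circ$ orthogonal to $u$ and $v$. So the arc from $u$ to $v$ lies in $C\cap n^\perp\subset\partial C$, a contradiction. If $v=-u$, then every supporting plane of $C$ contains $u$. So the arc from $u$ to any point of $\partial C-\{\pm u\}$ lies in $\partial C$, again a contradiction.

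Conversely, suppose that $u$ lies on an arc of $\partial C$, and let $u'\ne\pm u$ be another point of the arc. A supporting plane at an interior point of the arc contains the whole arc, so there is a unit vector $n\in C^\circ$ orthogonal to $u$ and $u'$. Write points of $C$ as $v=\alpha u+\beta u'-\gamma n$, where $\gamma\ge0$. Let $D=\det(u,u',n)$, and for $\delta>0$ put $e_\delta=-\operatorname{sign}(D)\,(u+\delta n)$. Then
\[
\det(e_\delta,v,u')=-|D|\,(\gamma+\delta\alpha).
\]
By \eqref{eq:infty}, every limit point of $V(Re_\delta)$ as $R\to\infty$ has $\alpha\le0$. Choose $R_k\ge k$ such that $V(R_ke_{1/k})$ has $\alpha\le\frac12$. The points $R_ke_{1/k}$ violate continuity at infinity for $u$.
\end{proof}

\section{Fibrations and maps of the sphere}\label{sec:sphere}

For $(u,w)\in\mathcal Q$, the vectors $\sigma=w+u$ and $\tau=w-u$ have equal length. This identifies the rays of $\mathcal Q$ with the points of $S^2\times S^2$, and
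\begin{equation}\label{eq:minty}
\tau\cdot\tau'-\sigma\cdot\sigma'=2\lambda\big((u,w),(u',w')\big).
\end{equation}
So positive cones correspond to graphs of short maps $\sigma\mapsto\tau$ defined on subsets of $S^2$. A short map $F$ defined on the whole sphere gives the closed positive cone
\[
\Gamma_F=\{t\,(\sigma-F(\sigma),\sigma+F(\sigma)):t\ge0,\ \sigma\in S^2\}.
\]
It is a maximal positive set, and its lines are the $L_F(\sigma)$.

\subsection{Extension and covering}

The first lemma is a form of Valentine's extension theorem \cite{Valentine}. We include a proof.

\begin{lem}\label{lem:extend}
Every positive set on which $\lambda$ is not identically zero is contained in $\Gamma_F$ for some short map $F:S^2\to S^2$ which is not an isometry. The image of every such map lies in a closed hemisphere.
\end{lem}

\begin{proof}
Let $D\subset S^2$, and let $F:D\to S^2$ be a short map which strictly decreases the distance between some points $\sigma_1,\sigma_2$. If $F(D)$ lies in no closed hemisphere, then it generates $\R^3$ as a convex cone. So there is a relation $\sum c_iF(\sigma_i)=0$ with positive coefficients which involves $\sigma_1$ and $\sigma_2$. This gives
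\[
0=\Big|\sum c_iF(\sigma_i)\Big|^2>\Big|\sum c_i\sigma_i\Big|^2,
\]
a contradiction. Hence $b\cdot F\ge0$ for some unit vector $b$.

By Zorn's lemma, it remains to extend $F$ to one more point $\sigma$. The map $t\sigma'\mapsto tF(\sigma')$, for $t\geq0$ and $\sigma'\in D$, is $1$-Lipschitz. Kirszbraun's theorem provides $\tau\in\R^3$ with $|\tau-tF(\sigma')|\le|\sigma-t\sigma'|$ for all such $t$ and $\sigma'$. Taking $t=0$ gives $|\tau|\le1$, and letting $t\to\infty$ gives $\tau\cdot F(\sigma')\ge\sigma\cdot\sigma'$. The latter inequalities persist when we add a nonnegative multiple of $b$ to $\tau$. Choose the multiple which yields a unit vector, and let this vector be $F(\sigma)$.
\end{proof}

Let $G$ be a continuous tangent vector field on $S^2$, extended to $\R^3$ by $G(tu)=tG(u)$ for $t\ge0$. Put $\Gamma_F+G=\{(u,w+G(u)):(u,w)\in\Gamma_F\}$. Adding $G$ preserves directions, and it changes the pairing of two lines with unit directions $u,u'$ by
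\[
\lambda_G(u,u')=-u\cdot G(u')-u'\cdot G(u).
\]

\begin{lem}[Covering Lemma]\label{lem:cover}
Let $F$ be short and not an isometry. Then every point of $\R^3$ lies on a line of $\Gamma_F+G$. If these lines are not all parallel, and $\lambda>0$ on nonparallel pairs, then they are the fibers of a positive fibration.
\end{lem}

\begin{proof}
Fix $p\in\R^3$. For $\sigma\in S^2$ put
\[
u=\tfrac12(\sigma-F(\sigma)),\qquad w=\tfrac12(\sigma+F(\sigma)),\qquad X(\sigma)=w+G(u)-u\times p.
\]
Where $u=0$, we have $X(\sigma)=\sigma=F(\sigma)$. So a zero of $X$ has $u\ne0$ and gives a line through $p$.

Suppose that $X$ has no zero. We have $X(\sigma)\cdot u=0$, while $\sigma\cdot u=|u|^2$ and $F(\sigma)\cdot u=-|u|^2$. Hence the segments from $X(\sigma)$ to $\sigma$ and from $X(\sigma)$ to $F(\sigma)$ avoid the origin. So $F$ is homotopic to the identity. This is impossible, because $F$ is not onto by Lemma \ref{lem:extend}.

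Under the additional hypotheses, two lines through $p$ have $\lambda=0$, so they are parallel and coincide as sets. They cannot have opposite orientations, since a line not parallel to them pairs positively with both. Thus there is a unique direction $V(p)$ at each point. The graph of $V$ is the set of $(p,u)\in\R^3\times S^2$ with $(u,u\times p-G(u))\in\Gamma_F$. This set is closed and $S^2$ is compact, so $V$ is continuous.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $V$ be a positive fibration. The form $\lambda$ is not identically zero on $\Gamma_V$: either two fibers are nonparallel, or $V\equiv u$ and $(0,-u)\in\Gamma_V$. By Lemmas \ref{lem:max} and \ref{lem:extend}, $\Gamma_V=\Gamma_F$ for a unique short map $F$, which is not an isometry. By \eqref{eq:minty}, condition \eqref{eq:strict} says that nonparallel lines have $\lambda>0$, so it holds. The fixed points of $F$ are the unit vectors $n$ with $(0,n)\in\Gamma_V$, as claimed.

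Conversely, let $F$ be as in the theorem. If the lines of $\Gamma_F$ are not all parallel, they form a positive fibration $V$ by Lemma \ref{lem:cover} with $G=0$. Suppose instead that they are all parallel to $u$. Then each $F(\sigma)$ is either $\sigma$ or its reflection in $u^\perp$. By continuity the same alternative holds throughout each open hemisphere bounded by $u^\perp$. Since $F$ is not an isometry, it fixes one hemisphere and reflects the other. So all lines have the same direction, and by Lemma \ref{lem:cover} they form a constant fibration $V$. In both cases positivity gives $\Gamma_F\subset\Gamma_V$, and maximality gives equality. The two constructions are therefore mutually inverse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Skew fibrations are positive or negative by Lemma \ref{lem:sign}, and these two conditions are closed under limits.

Conversely, let $V$ be positive with map $F$, and let $b$ be the center of a closed hemisphere containing the image of $F$. For $0<t<1$, let $F_t$ be $F$ followed by the radial map of this hemisphere which multiplies distances to $b$ by $t$. The radial map strictly decreases distances. So $F_t$ defines a fibration $V_t$ with $\lambda>0$ on all pairs of distinct fibers, and $V_t$ is skew.

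Suppose that $t_k\to1$, $p_k\to p$ and $V_{t_k}(p_k)\to v$. Since $F_t\to F$ uniformly, $(v,v\times p)\in\Gamma_F$, and so $v=V(p)$. Hence $V_t\to V$ locally uniformly.
\end{proof}

\subsection{Completing a family of lines}

For $e\in\R^3$, define the tangent field $A_e(u)=(e\cdot u)u-e$ on $S^2$. Direct computation gives
\begin{equation}\label{eq:Ae}
\lambda_{A_e}(u,u')=(1-u\cdot u')\,(e\cdot u+e\cdot u').
\end{equation}
Combining this with Lemma \ref{lem:cover}, we obtain the following tool.

\begin{lem}\label{lem:complete}
Let $F$ be short and not an isometry. Suppose that the lines of $\Gamma_F$ are not all parallel, that their directions satisfy $e\cdot u\ge0$, and that any two nonparallel ones with directions in $e^\perp$ have $\lambda>0$. Then the lines of $\Gamma_F+A_e$ form a fibration. \qed
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Necessity follows from Lemma \ref{lem:sign}. Under (a), interpolating the direction between the finitely many planes gives a $1$-parameter fibration. If all lines are parallel, then (a) holds for a generic plane containing their direction.

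It remains to treat lines $(u_i,w_i)$, not all parallel, with $\lambda>0$ on nonparallel pairs. Let $K$ be the convex cone generated by the $u_i$; it is closed. By Lemma \ref{lem:hemi}, there is a vector $e$ which is positive on $K\cap S^2$, except possibly at one antipodal pair, where it vanishes. After shrinking $e$, the lines $(u_i,w_i-A_e(u_i))$ still have $\lambda>0$ on nonparallel pairs, while $\lambda=0$ on parallel pairs. Together with the vectors $(0,n)$, $n\in K^\circ$, they form a positive set. Extend it to $\Gamma_F$ by Lemma \ref{lem:extend}. Every line of $\Gamma_F$ has direction in $K^{\circ\circ}=K$, so Lemma \ref{lem:complete} applies. The fibration $\Gamma_F+A_e$ contains the given lines.
\end{proof}

\section{Examples}\label{sec:examples}

We use coordinates $u=(x,y,z)$ and the standard basis $e_1,e_2,e_3$. Let
\[
Q=\{u\in S^2:y\ge0,\ z\ge0\}.
\]
This is a closed lune with vertices $\pm e_1$.

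\subsection{Smooth examples}

\begin{example}\label{ex:gradient}
Let $f:\R^2\to\R$ be smooth and convex with bounded gradient. For each $t$, the map $p\mapsto p+tJ\nabla f(p)$ is proper and has Jacobian $1+t^2\det D^2f\ge1$. So it is a diffeomorphism of $\R^2$, and the lines $(p,0)+\R(J\nabla f(p),1)$ form a smooth fibration.

If $f(p)=|p|$ outside a compact set, then $\nabla f$ maps onto the closed unit disk. So $U$ is a closed spherical cap bounded by a small circle, and each direction on that circle has a noncompact base space.

Next let $S\subset\R^2$ be nonempty, closed and convex, and suppose that it contains no line. Write $S=\bigcap_{j\geq1}\{l_j\le0\}$, where the $l_j$ are affine with unit gradient. Choose a smooth convex function $\eta$ which vanishes exactly on $(-\infty,0]$ and whose derivatives of each positive order are bounded. Then $f=\sum2^{-j}\eta\circ l_j$ is smooth and convex with bounded gradient, and its set of minima is $S$. The resulting fibration has $S_{e_3}=S$. It is not $1$-parameter, since $S$ contains no line.
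\end{example}

\begin{example}\label{ex:lune}
We construct a smooth fibration with $U=Q$. Choose a smooth function $\chi$ with $\chi=0$ on $[2,\infty)$, $\chi'<0$ on $(-\infty,2)$, and $\chi(1)=1$. The set
\[
\Sigma=\{(x,t_1,t_2)\in\R^3:x^2+\chi(t_1)^2+\chi(t_2)^2=1\}
\]
is a smooth connected surface, closed in $\R^3$, on which $t_1,t_2\ge1$. Put $u=(x,\chi(t_1),\chi(t_2))$ and $n=(0,t_1,t_2)$, and define
\[
\Phi:\Sigma\times\R\to\R^3,\qquad\Phi=u\times n+ru,
\]
where $r$ is the coordinate on $\R$. Since $0\le n\cdot u\le4$ and $|\Phi|^2=|n|^2-(n\cdot u)^2+r^2$, this map is proper.

Let dots denote derivatives along a vector in the kernel of $d\Phi$. Differentiate the identity $u\times\Phi=(n\cdot u)u-n$ and take the inner product with $\dot u$. This gives
\[
0=(n\cdot u)\,|\dot u|^2-\chi'(t_1)\,\dot t_1^{\,2}-\chi'(t_2)\,\dot t_2^{\,2}.
\]
All three terms are nonnegative, so they vanish. In particular $\chi'(t_i)\dot t_i=0$ and $\dot u=(\dot x,0,0)$. If $n\cdot u>0$, then $\dot u=0$. Otherwise $u=\pm e_1$, and $u\cdot\dot u=0$ again gives $\dot u=0$. Now $u\times\dot n+\dot ru=0$, so $\dot r=0$ and $\dot n$ is a multiple of $u$. But $\dot n\cdot u=\sum\chi(t_i)\dot t_i=0$, since $\dot t_i=0$ whenever $\chi(t_i)>0$. Hence $\dot n=0$.

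So $\Phi$ is a proper local diffeomorphism from a connected manifold to $\R^3$, and therefore a diffeomorphism. The formula $V\circ\Phi=u$ defines the required fibration.
\end{example}

\subsection{Fibrations with prescribed image}

To prove Theorem \ref{thm:image}, we start from a vector field on $Q$ which is positive by a definite margin. We then spend that margin on a perturbation which blows up at the unwanted boundary directions.

A horizontal line with direction $v_\theta=(\cos\theta,\sin\theta,0)$ and Pl\"ucker vector $(v_\theta,w)$ lies at height $h=w\cdot(v_\theta\times e_3)$. Two horizontal lines have
\begin{equation}\label{eq:horizontal}
\lambda=(h-h')\sin(\theta'-\theta).
\end{equation}

\begin{lem}\label{lem:base}
There are a continuous tangent field $A$ on $Q$ and a constant $\kappa>0$ such that $\lambda_A\ge0$ on $Q\times Q$, and
\[
\lambda_A(u,u')\ge\kappa|u-u'|^2\quad\text{whenever }u\cdot u'\ge0.
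\]
For $0\le\theta\le\pi$, the line $(v_\theta,A(v_\theta))$ lies at height $H(\theta)=\cos\theta-\theta$.
\end{lem}

\begin{proof}
On $Q$, write $x+iy=re^{i\theta}$ and $x+iz=\rho e^{i\vartheta}$ with $\theta,\vartheta\in[0,\pi]$. Put
\[
A(u)=A_{e_2+e_3}(u)-\theta\,u\times e_3+\vartheta\,u\times e_2.
\]
Each angle is undefined only where the accompanying cross product vanishes, so $A$ is continuous. The height formula is immediate, and
\[
\lambda_A=\tfrac12|u-u'|^2(y+z+y'+z')+rr'(\theta-\theta')\sin(\theta-\theta')+\rho\rho'(\vartheta-\vartheta')\sin(\vartheta-\vartheta').
\]
All three terms are nonnegative. The first bounds $\lambda_A/|u-u'|^2$ below by a positive constant near each pair with $u\cdot u'\geq 0$, except $(e_1,e_1)$ and $(-e_1,-e_1)$. Near those two pairs the other terms give such a bound, because $(\theta,\vartheta)$ are smooth coordinates at $\pm e_1$. Compactness provides $\kappa$.
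\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
The image of $\R^3$ is a countable union of compact sets. The other two conditions are necessary by Theorem \ref{thm:main} and Lemma \ref{lem:hemi}.

Now let $U$ satisfy (a)--(c). Invertible linear maps carry fibrations to fibrations and preserve these conditions. If $C$ is not a hemisphere, then $C^\circ$ contains two independent vectors. So after a linear change of coordinates we are in one of three cases:
\begin{enumerate}[I.]
\item $C\subset Q$;
\item $C=\{z\ge0\}$ and $U\cap\partial C\subset Q-\{-e_1\}$;
\item $U=\{z>0\}\cup\{\pm e_1\}$.
\end{enumerate}
Steps 1--3 apply to both of the first two cases.

\medskip\noindent\emph{Step 1: a function which detects $U$.}
For $u\in C$, let
\[
s(u)=\min\{-n\cdot u:n\in C^\circ,\ |n|=1\}.
\]
This function is continuous and nonnegative, and it vanishes exactly on $\partial C$. Choose a minimizer $n(u)$ and put $\nu(u)=n(u)+s(u)u$, which is orthogonal to $u$. For $u,u'\in C$,
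\begin{equation}\label{eq:nu}
-u'\cdot\nu(u)\ge s(u')-s(u)\,u\cdot u'.
\end{equation}

Write $U$ as an increasing union of nonempty compact sets $K_k$. The indicator function of $S^2-K_k$ is the sum of the successive differences of the functions $\min\{1,m\dist(\cdot,K_k)\}$, $m=0,1,2,\dots$. List all these differences, for all $k$, as $\beta_1,\beta_2,\dots$. Each $\beta_j$ takes values in $[0,1]$ and has a finite Lipschitz constant $L_j$. The sum $\sum\beta_j(u)$ counts the $k$ with $u\notin K_k$, so it is finite exactly when $u\in U$.

Choose $\delta_j>0$ with $\sum\delta_j<\infty$ and $\sum\delta_jL_j^2\le4\kappa$. On $C$, define
\[
\varphi=\sum_j\varphi_j,\qquad\varphi_j=\max\{0,\ \beta_j-s/\delta_j\}.
\]
Then $\varphi$ is lower semicontinuous, finite on $U$, and infinite on $\partial C-U$. On $\Int C$ we have $s\varphi\le\sum\min\{s,\delta_j\}$, so $s\varphi\to0$ as $s\to0$.

\medskip\noindent\emph{Step 2: a positive set.}
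Let $\Gamma_0$ consist of the vectors $(0,n)$, $n\in C^\circ$, and the lines
\[
\xi(u)=\big(u,\ A(u)+\varphi(u)\nu(u)\big),\qquad u\in U\cap Q.
\]
To see that $\Gamma_0$ is positive, we need only compare two lines. Let primes denote values at $u'$, and put $c=u\cdot u'$. By \eqref{eq:nu},
\[
\lambda(\xi(u),\xi(u'))\ge\lambda_A(u,u')+\varphi\,(s'-sc)+\varphi'\,(s-s'c).
\]
If $c\le0$, every term is nonnegative. If $c>0$, the right side is at least
\[
\kappa|u-u'|^2-(\varphi-\varphi')(s-s').
\]
For each $j$ we have $\varphi_j-\varphi_j'=\mu\,\big(\beta_j-\beta_j'-(s-s')/\delta_j\big)$ with some $\mu\in[0,1]$. Hence
\[
(\varphi_j-\varphi_j')(s-s')\le\tfrac14\delta_j(\beta_j-\beta_j')^2\le\tfrac14\delta_jL_j^2|u-u'|^2 .
\]
Summing over $j$ proves positivity. Also $\lambda$ is not identically zero on $\Gamma_0$, as one sees by pairing a nonzero $(0,n)$ with $\xi(u)$ for $u\in\Int C$.

\medskip\noindent\emph{Step 3: excluding unwanted directions.}
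Let $(v,w)$ be a line, with $|v|=1$, which pairs nonnegatively with all of $\Gamma_0$. Pairing with the vectors $(0,n)$ gives $v\in C$. We claim that \emph{if $v\in Q$, then $v\in U$.}

Suppose not, so that $v\in\partial C-U$. Fix an interior point $o$ of $C\cap Q$, and for $t>0$ let $u_t=(v+to)/|v+to|$. Then $u_t\in\Int(C\cap Q)\subset U$, and $\varphi(u_t)\to\infty$ as $t\to0$. We have
\[
\lambda\big((v,w),\xi(u_t)\big)=-u_t\cdot w-v\cdot A(u_t)-\varphi(u_t)\,v\cdot\nu(u_t).
\]
The first two terms are $O(t)$, since $w\perp v$ and $A(u_t)\perp u_t$. Since $\nu(u_t)\perp v+to$, inequality \eqref{eq:nu} gives, for small $t$,
\[
-v\cdot\nu(u_t)=t\,o\cdot\nu(u_t)\le-t\,\big(s(o)-s(u_t)\big)\le-\tfrac12t\,s(o).
\]
So the pairing is negative for small $t$. This contradiction proves the claim.

\medskip\noindent\emph{Case I.}
Extend $\Gamma_0$ to $\Gamma_F$ by Lemma \ref{lem:extend}. By Step 3, the set of directions of $\Gamma_F$ is exactly $U$. Lemma \ref{lem:complete} with $e=e_2+e_3$ gives the fibration.

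\medskip\noindent\emph{Case II.}
Here $s=z$ and $\nu(u)=zu-e_3$. We first add lines whose directions approach $-e_2$. Let $M=\max|A|$ and $\varepsilon_j=1/j$, and put
\[
\zeta_j=\big((0,-1,\varepsilon_j),\ -(4M,\ R_j\varepsilon_j,\ R_j)\big)\in\mathcal Q,
\]
where $0<R_1<R_2<\cdots$ are to be chosen. Then
\[
\lambda(\zeta_i,\zeta_j)=(R_j-R_i)(\varepsilon_i-\varepsilon_j)\ge0,\qquad\lambda(\zeta_j,(0,-e_3))>0,
\]
and for $u\in U\cap Q$,
\[
\lambda(\zeta_j,\xi(u))\ge4Mx-2M+R_j(\varepsilon_jy+z)+\varepsilon_j(1-z^2)\,\varphi(u).
\]
The right side is nonnegative when $x\ge\frac12$. Since $-e_1\notin U$, we have $\varphi(u)\to\infty$ as $u\to-e_1$. So the right side is also nonnegative on a neighborhood of $-e_1$, which depends on $j$ but not on $R_j$. On the rest of $Q$, the function $\varepsilon_jy+z$ is bounded below by a positive constant. Thus for large enough $R_j$, the set $\Gamma_0\cup\{\zeta_1,\zeta_2,\dots\}$ is positive. Extend it to $\Gamma_F$.

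Let $(v_\psi,w)$ be a horizontal line of $\Gamma_F$, at height $h$, with $0\le\psi<2\pi$. For $\theta\in[0,\pi]$, pair this line with $\xi(u)$ and let $u\to v_\theta$ through $\Int Q$. The contribution of $\varphi\nu$ is $-\varphi(u)\,z\,(u\cdot v_\psi)$, which tends to zero by Step 1. By \eqref{eq:horizontal},
\[
(h-H(\theta))\sin(\theta-\psi)\ge0\quad\text{for all }\theta\in[0,\pi].
\]
If $\psi>\pi$, the values $\theta=0,\pi$ give $H(0)\le h\le H(\pi)$, which is false. So $v_\psi\in Q$. Step 3 now gives $v_\psi\in U$, and in particular $\psi\ne\pi$. The same inequality shows that $h=H(\psi)$ if $0<\psi<\pi$, and that $h\ge H(0)$ if $\psi=0$. Since $H$ is strictly decreasing, nonparallel horizontal lines of $\Gamma_F$ have $\lambda>0$.

Lemma \ref{lem:complete} with $e=e_3$ now gives a fibration whose image $U'$ satisfies $U\cap Q\subset U'\subset U$. The closure of $U'$ contains $Q$ and $-e_2$. By Theorem \ref{thm:main}(a), this closure is the whole hemisphere and $U'$ contains its interior. As $U\cap\partial C\subset Q$, we conclude that $U'=U$.

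\medskip\noindent\emph{Case III.}
This set is the image of the exotic fibration of \cite{H21}. For completeness, here is a construction. Take the vectors $(\pm e_1,0)$ and $(0,-e_3)$, and the lines $\big(u,(0,y,-y^2/z)\big)$ for $z>0$. Two lines of the last kind have $\lambda=zz'(y/z-y'/z')^2$, and they pair to zero with $(\pm e_1,0)$. So this set is positive, and we extend it to $\Gamma_F$.

All directions of $\Gamma_F$ have $z\geq0$. If $(v,w)\in\Gamma_F$ is a horizontal line, its pairing with the line above for $u=v+te_3$ tends to $-(v\cdot e_2)^2$ as $t\to0^+$. So $v=\pm e_1$. Lemma \ref{lem:complete} with $e=e_3$ gives a fibration with image $U$.

\medskip
In all three cases the image has interior points, so the fibration is not $1$-parameter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Part (i) is Theorem \ref{thm:main}(b). The smooth fibration of Example \ref{ex:lune} has $\pm e_1\in U$, and by Theorem \ref{thm:main}(c) every point of $\partial Q$ has a noncompact base space. Since $\partial Q$ lies in no great circle, this refutes both Conjecture 1 and part (ii). Finally, Theorem \ref{thm:image} provides a fibration with $U=Q-\{e_2\}$. Then $\pm e_1\in U$, and $U-\{\pm e_1\}$ is not convex.
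\end{proof}

\section{Conclusion}

For continuous fibrations, the results above determine the possible sets of directions, the possible base spaces, and the directions with continuity at infinity. In place of the four classes of nonskew fibrations anticipated in \cite{H21}, there is a dichotomy: a fibration is $1$-parameter, or up to reflection it comes from a short map of the sphere.

Two questions are not settled here. The fibrations constructed for Theorem \ref{thm:image} are only known to be continuous, and we have not determined which of these images are realized by smooth fibrations. Also, Fathi's second question in \cite{H21} asks which partitions of the plane into closed convex sets arise from the families of parallel fibers of a fibration. Example \ref{ex:gradient} realizes any single line-free piece, but we do not have a criterion for a whole partition.

\end{document}
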